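# The Helmholtz equation with $L^p$ data, by the mean value theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldberg proved that $(-\Delta-1)u=f$ has an $L^2$ solution when $f\in L^p(\mathbb R^n)$ and $\hat f$ vanishes on the unit sphere, for $p$ from the Sobolev exponent up to $(2n+2)/(n+5)$. We give a short proof of the full theorem by applying the mean value theorem to the imaginary part of the resolvent. The resolvent bound that this requires is proved by one change of variable and interpolation. The method also gives Goldberg's estimates of fractional order.

## 1. Introduction

Write $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, and let $S$ be the unit sphere in $\mathbb R^n$. For $f\in L^p$, the trace $\hat f|_S\in L^2(S)$ is defined by continuous extension from Schwartz functions. The existence of this extension will come out of the proof.

**Theorem 1** (Goldberg [3, Theorem 2]). *Let $n\ge3$ and*
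$$\max\Big(1,\frac{2n}{n+4}\Big)\le p\le\frac{2n+2}{n+5},\qquad (n,p)\ne(4,1).$$
*If $f\in L^p(\mathbb R^n)$ and $\hat f|_S=0$, then there is a unique $u\in L^2(\mathbb R^n)$ with $(-\Delta-1)u=f$. Moreover, $\|u\|_2\le C_{n,p}\|f\|_p$.*

### Previous work

Agmon [1] proved the analogous result for weighted $L^2$ data. Goldberg and Schlag [4, Proposition 12] proved the case $n=3$, $p=1$.

The only proof of the full theorem that I know is Goldberg's. It writes the multiplier as a superposition of spherical measures, splits the weight into even and odd parts, and cuts the spheres into graphs. Stationary phase bounds the Fourier transforms of these pieces and their first two radial derivatives. Two estimates on hyperplane slices are then interpolated and reassembled with the Hardy–Littlewood–Sobolev inequality. The Stein–Tomas theorem controls an error term.

Later work keeps the method of slicing and fractional integration. This includes Foster [2] on the wave equation, Goldberg and Stolyarov [5] on traces of derivatives, and Li, Song, Wang and Wang [7], who settled a Bochner–Riesz endpoint left open in [3].

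### What is new

The contribution is a simpler proof. Put $R_\varepsilon=(-\Delta-1-i\varepsilon)^{-1}$ and consider the standard identity
$$\varepsilon\|R_\varepsilon f\|_2^2=\operatorname{Im}\langle R_\varepsilon f,f\rangle .$$
If $\hat f|_S=0$, this quantity tends to $0$ as $\varepsilon\downarrow0$. Its derivative in $\varepsilon$ is $\operatorname{Re}\langle R_\varepsilon^2f,f\rangle$. Unlike $R_\varepsilon^*R_\varepsilon$, the operator $R_\varepsilon^2$ is bounded from $L^p$ to $L^{p'}$ uniformly in $\varepsilon$. The mean value theorem therefore gives $\varepsilon\|R_\varepsilon f\|_2^2\le C\varepsilon\|f\|_p^2$, and we cancel $\varepsilon$.

The idea of bounding resolvents by interpolating their complex powers is due to Kenig, Ruiz and Sogge [6]. We prove the bound we need in full. The regularized inequality (6) below has the same form as those in [3, 4].

Sections 2 and 3 contain the whole proof. It uses no decomposition of the sphere, stationary phase, parity splitting or slicing, and it assumes no restriction theorem. Section 4, which is not needed for Theorem 1, recovers Proposition 4 and Theorem 3 of [3] from the same lemma.

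### Notation and standard tools

All complex powers are principal. Set
$$m=m(\xi)=|\xi|^2-1,\qquad N=\frac{n+1}2,\qquad p_s=\frac{2n+2}{n+1+2s}.$$
Thus $p_0=2$, $p_N=1$, and $p_2$ is the upper exponent in Theorem 1. Constants $C$ do not depend on $f$ or $\varepsilon$. We use three textbook facts.

**Young's inequality.** Fix $\chi\in C_c^\infty(\mathbb R^n)$ with $0\le\chi\le1$ and $\chi=1$ on $|\xi|\le2$. Define $\widehat{Pf}=\chi\hat f$. Then $\|Pf\|_q\le C\|f\|_p$ for $1\le p\le q\le\infty$.

**Sobolev embedding.** For $p$ as in Theorem 1 we have $H^2\subset L^{p'}$. By duality,
$$\int\frac{|\hat f|^2}{(1+|\xi|^2)^2}\,d\xi\le C\|f\|_p^2. \tag{1}$$

**Stein's interpolation theorem** [8]. Let $T_s$, $0\le\operatorname{Re}s\le N$, be bounded operators on $L^2$. Suppose that for all integrable simple functions $f,g$, the function $s\mapsto\langle T_sf,g\rangle$ is continuous on this strip, holomorphic inside it, and $O(e^{a|\operatorname{Im}s|})$. Suppose also that
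$$\|T_{i\mu}\|_{2\to2}\le Ae^{a|\mu|},\qquad \|T_{N+i\mu}\|_{1\to\infty}\le Ae^{a|\mu|}\qquad(\mu\in\mathbb R).$$
Then $\|T_s\|_{p_s\to p_s'}\le C_{a,N}A$ for real $s\in[0,N]$.

## 2. Powers of the resolvent

**Lemma 2.** *Let $0\le s\le N$. For every Schwartz function $f$ and every $\varepsilon>0$,*
$$\Big|\int\frac{|\hat f|^2}{(m-i\varepsilon)^s}\,d\xi\Big|\le C\|f\|_{p_s}^2 .$$

*Proof.* For $\mu\in\mathbb R$ and $\operatorname{Re}\kappa>0$, put
$$K(x)=(2\pi)^{-n}\int e^{ix\cdot\xi}\,(|\xi|^2+\kappa^2)^{-N-i\mu}\,d\xi .$$
Since $2N>n$, the integral converges absolutely and is holomorphic in $\kappa$. We first show that
$$\|K\|_\infty\le C_n|\kappa|^{-1}e^{3\pi|\mu|}. \tag{2}$$

Let $r=|x|>0$, and suppose for now that $\kappa>0$. The formula $b^{-z}=\Gamma(z)^{-1}\int_0^\infty e^{-bt}t^{z-1}dt$ and the Fourier transform of the Gaussian give
$$K(x)=c_\mu\int_0^\infty e^{-\kappa^2t-r^2/(4t)}\,t^{\frac12+i\mu}\,\frac{dt}t,\qquad c_\mu=\frac{(4\pi)^{-n/2}}{\Gamma(N+i\mu)}.$$
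Complete the square with the classical Cauchy–Schlömilch substitution:
$$v=\kappa\sqrt t-\frac r{2\sqrt t},\qquad w=\kappa\sqrt t+\frac r{2\sqrt t}=\sqrt{v^2+2\kappa r}.$$
Here $v$ runs over $\mathbb R$, $\sqrt t=(v+w)/(2\kappa)$, and $dt/t=2\,dv/w$. Hence
$$K(x)=2c_\mu\, e^{-\kappa r}\int_{\mathbb R}e^{-v^2}\Big(\frac{v+w}{2\kappa}\Big)^{1+2i\mu}\frac{dv}{w}. \tag{3}$$

Now let $\operatorname{Re}\kappa>0$, still with $w=\sqrt{v^2+2\kappa r}$. Since $(\operatorname{Re}w)^2\ge\operatorname{Re}(w^2)>v^2$, we have $\operatorname{Re}(v+w)>0$ and $|v+w|\le2|w|$. In particular, $(v+w)/(2\kappa)$ has argument in $(-\pi,\pi)$. So the integrand in (3) is holomorphic in $\kappa$, and its modulus is at most $e^{-v^2}|\kappa|^{-1}e^{2\pi|\mu|}$. By the identity theorem, (3) holds whenever $\operatorname{Re}\kappa>0$. Stirling's formula gives $|c_\mu|\le C_ne^{\pi|\mu|}$, and (2) follows.

For complex $s$ with $0\le\operatorname{Re}s\le N$, let $T_s$ be the Fourier multiplier with symbol $(m-i\varepsilon)^{-s}$. This symbol is bounded by $\varepsilon^{-\operatorname{Re}s}e^{\pi|\operatorname{Im}s|}$. By Plancherel's theorem and dominated convergence, $T_s$ satisfies the continuity, holomorphy and growth hypotheses of Stein's theorem, and
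$$\|T_{i\mu}\|_{2\to2}\le e^{\pi|\mu|}.$$
The operator $T_{N+i\mu}$ is convolution with $K$ for $\kappa=\sqrt{-1-i\varepsilon}$. Since $|\kappa|\ge1$, (2) gives
$$\|T_{N+i\mu}\|_{1\to\infty}\le C_ne^{3\pi|\mu|}.$$
Interpolation yields $|\langle T_sf,f\rangle|\le C\|f\|_{p_s}^2$ for $0\le s\le N$, which is the lemma. ∎

## 3. Proof of Theorem 1

Let $f$ first be any Schwartz function, with no vanishing condition, and define
$$\Phi(\varepsilon)=\int\frac{\varepsilon}{m^2+\varepsilon^2}\,|\hat f|^2\,d\xi=\operatorname{Im}\int\frac{|\hat f|^2}{m-i\varepsilon}\,d\xi\qquad(\varepsilon>0).$$

**The limit at zero.** In polar coordinates, $\Phi(\varepsilon)=\int_{-1}^\infty\frac{\varepsilon}{t^2+\varepsilon^2}F(t)\,dt$, where
$$F(t)=\tfrac12(1+t)^{\frac{n-2}2}\int_S\big|\hat f(\sqrt{1+t}\,\omega)\big|^2d\omega$$
is bounded and continuous. The Poisson kernel is an approximate identity, so
$$\Phi(0+)=\pi F(0)=\frac\pi2\|\hat f\|_{L^2(S)}^2 . \tag{4}$$

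**The derivative.** Differentiating under the integral sign,
$$\Phi'(\varepsilon)=\operatorname{Re}\int\frac{|\hat f|^2}{(m-i\varepsilon)^2}\,d\xi .$$
Split $|\hat f|^2=|\widehat{Pf}|^2+(1-\chi^2)|\hat f|^2$. Since $n\ge3$, we have $2\le N$, so Lemma 2 with $s=2$ applies to the first part. On the support of the second part, $m\ge\frac12(1+|\xi|^2)$. Young's inequality and (1) now give
$$|\Phi'(\varepsilon)|\le C\|Pf\|_{p_2}^2+4\int\frac{|\hat f|^2}{(1+|\xi|^2)^2}\,d\xi\le C\|f\|_p^2 . \tag{5}$$

**The mean value theorem.** By (5), $|\Phi(\varepsilon)-\Phi(0+)|\le C\varepsilon\|f\|_p^2$. Dividing by $\varepsilon$ and using (4),
$$\Big|\int\frac{|\hat f|^2}{m^2+\varepsilon^2}\,d\xi-\frac{\pi}{2\varepsilon}\|\hat f\|_{L^2(S)}^2\Big|\le C\|f\|_p^2\qquad(\varepsilon>0). \tag{6}$$

**Conclusion.** For fixed $\varepsilon$, the integral in (6) is a continuous quadratic form on $L^p$, by (1). Taking $\varepsilon=1$ therefore shows that $\|\hat f\|_{L^2(S)}\le C\|f\|_p$. So the trace extends continuously to $L^p$, and (6) holds for every $f\in L^p$ by density.

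Now suppose $f\in L^p$ and $\hat f|_S=0$. Letting $\varepsilon\downarrow0$ in (6) gives, by monotone convergence,
$$\int\frac{|\hat f|^2}{m^2}\,d\xi\le C\|f\|_p^2 .$$
Thus $\hat u=\hat f/m$ defines a function $u\in L^2$ with $(-\Delta-1)u=f$ and $\|u\|_2\le C\|f\|_p$. Any $L^2$ solution satisfies $m\hat u=\hat f$, and $m\neq0$ almost everywhere, so the solution is unique. ∎

## 4. Fractional orders

Parts (a) and (b) below give Proposition 4 and Theorem 3 of [3], respectively, in their full ranges. The endpoint excluded in (b) is the subject of [7] and is not treated here.

**Theorem 3.** *Let $n\ge2$, $\frac12\le\alpha<\frac32$, $1\le p\le p_{2\alpha}=\frac{2n+2}{n+1+4\alpha}$, and $f\in L^p(\mathbb R^n)$.*

*(a) Suppose $\alpha>\frac12$. Let $\Omega$ be the annulus $\{\frac12<|\xi|<\frac32\}$ or the ball $\{|\xi|<\frac32\}$, and put $C_\alpha=\frac12\int_{\mathbb R}(1+t^2)^{-\alpha}dt$. Then for all $\varepsilon>0$,*
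$$\Big|\int_\Omega\frac{|\hat f|^2}{(m^2+\varepsilon^2)^\alpha}\,d\xi-\frac{C_\alpha}{\varepsilon^{2\alpha-1}}\|\hat f\|_{L^2(S)}^2\Big|\le C\|f\|_p^2 .$$

*(b) If $(\alpha,p)\ne(\frac12,p_1)$ and $\hat f|_S=0$, then*
$$\int_{|\xi|<1}\frac{|\hat f|^2}{(1-|\xi|^2)^{2\alpha}}\,d\xi\le C\|f\|_p^2 .$$

*Proof.* (a) We replace the mean value theorem by the beta integral known as Feynman's formula. For $\operatorname{Re}A>0$ and $\operatorname{Re}B>0$,
$$A^{-\alpha}B^{-\alpha}=\frac{\Gamma(2\alpha)}{\Gamma(\alpha)^2}\int_0^1\frac{(\theta(1-\theta))^{\alpha-1}}{(\theta A+(1-\theta)B)^{2\alpha}}\,d\theta .$$
It follows from $\Gamma(\alpha)^2A^{-\alpha}B^{-\alpha}=\int_0^\infty\!\int_0^\infty(ab)^{\alpha-1}e^{-aA-bB}\,da\,db$ by setting $(a,b)=(\rho\theta,\rho(1-\theta))$.

Take $A=\varepsilon+im$ and $B=\bar A$. The integrals over $(0,\frac12)$ and $(\frac12,1)$ are complex conjugates. In the second, substitute $2\theta-1=\varepsilon/\lambda$. This gives
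$$\frac{\varepsilon^{2\alpha-1}}{(m^2+\varepsilon^2)^\alpha}=\frac{4^{1-\alpha}\Gamma(2\alpha)}{\Gamma(\alpha)^2}\int_0^\infty k_\varepsilon(\lambda)\operatorname{Re}\big[(\lambda+im)^{-2\alpha}\big]\,d\lambda, \tag{7}$$
where $k_\varepsilon(\lambda)=(\lambda^2-\varepsilon^2)^{\alpha-1}$ for $\lambda>\varepsilon$, and $k_\varepsilon(\lambda)=0$ otherwise.

Let $f$ be a Schwartz function and put
$$\Psi(\varepsilon)=\int\frac{\varepsilon^{2\alpha-1}}{(m^2+\varepsilon^2)^\alpha}\,|\widehat{Pf}|^2\,d\xi .$$
The approximate identity argument for (4) gives $\Psi(0+)=C_\alpha\|\hat f\|_{L^2(S)}^2$. Since $(\lambda+im)^{-2\alpha}=e^{-i\pi\alpha}(m-i\lambda)^{-2\alpha}$, and $p_{2\alpha}\ge1$ means $2\alpha\le N$, Lemma 2 and Young's inequality give
$$\Big|\int(\lambda+im)^{-2\alpha}\,|\widehat{Pf}|^2\,d\xi\Big|\le C\|f\|_p^2\qquad(\lambda>0).$$

Integrate (7) against $|\widehat{Pf}|^2$. Fubini's theorem applies because $k_\varepsilon(\lambda)\lambda^{-2\alpha}$ is integrable. Subtracting the results for $\varepsilon$ and $\varepsilon/2$, we get
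$$|\Psi(\varepsilon)-\Psi(\varepsilon/2)|\le C\|k_\varepsilon-k_{\varepsilon/2}\|_{L^1}\|f\|_p^2=C\varepsilon^{2\alpha-1}\|k_1-k_{1/2}\|_{L^1}\|f\|_p^2 .$$
The function $k_1-k_{1/2}$ is locally integrable and is $O(\lambda^{2\alpha-4})$ at infinity. It is therefore integrable, because $\alpha<\frac32$. Now sum the inequality over $\varepsilon,\varepsilon/2,\varepsilon/4,\dots$. The series converges because $\alpha>\frac12$, and we obtain
$$|\Psi(\varepsilon)-\Psi(0+)|\le C\varepsilon^{2\alpha-1}\|f\|_p^2 .$$

Divide by $\varepsilon^{2\alpha-1}$. On $\Omega$ we have $\widehat{Pf}=\hat f$. Off $\Omega$ we have $|m|\ge\frac34$, so that region contributes at most $C\|Pf\|_2^2\le C\|f\|_p^2$. This proves (a) for Schwartz functions.

For fixed $\varepsilon$, the integral in (a) is a continuous quadratic form on $L^p$, since $\int_\Omega|\hat f|^2\le C\|Pf\|_2^2$. As in Section 3, the case $\varepsilon=1$ bounds the trace, and (a) extends to $L^p$ by density.

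(b) If $\alpha>\frac12$, take $\Omega$ to be the ball in (a) and let $\varepsilon\downarrow0$. If $\alpha=\frac12$, then $p<p_1$, so $p\le p_{2\beta}$ for some $\beta\in(\frac12,\frac32)$. Apply the case $\beta$, noting that $|m|^{-1}\le|m|^{-2\beta}$ on the unit ball. ∎
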